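\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\inte}{\operatorname{int}}

\title{On taut contact hyperbolas, divergence and open books}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every contact form on a closed oriented 3-manifold is the sum of two smooth integrable 1-forms, or equivalently, that it belongs to a smooth taut contact hyperbola. Hence every closed orientable 3-manifold carries a taut contact hyperbola. This solves a classification problem of Perrone, to which Hozoori gave a partial answer by means of volume preserving Anosov flows. We then prove that every contact structure belongs to a taut contact hyperbola whose associated vector field has divergence at most $1$ in absolute value. This bound is optimal, since the strict inequality forces the vector field to be Anosov.
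\end{abstract}

\section{Introduction}\label{1}

In the 1990s, Geiges and Gonzalo studied circles of contact forms which all define the same volume form. They found that such {\em taut contact circles} are very rigid: the only closed 3-manifolds carrying them are the left quotients of $SU(2)$, $\widetilde{SL}_2$ and $\widetilde{E}_2$ \cite{gg1}, although non-taut contact circles exist on all closed orientable 3-manifolds \cite{gg2}. Perrone \cite{perrone} later introduced the analogue in which the circle is replaced by a hyperbola. A {\em taut contact hyperbola} is a pair $(\alpha_-,\alpha_+)$, consisting of a negative and a positive contact form, with
\begin{equation}\label{taut}
\alpha_+\wedge d\alpha_+=-\alpha_-\wedge d\alpha_-\qquad\text{and}\qquad \alpha_+\wedge d\alpha_-=-\alpha_-\wedge d\alpha_+ .
\end{equation}
It is a {\em $(-1)$-Cartan structure} if both sides of the second equation vanish. Perrone gave examples on quotients of Lie groups and on $\mathbb{T}^3$, and raised the problem of classifying the manifolds which admit a taut contact hyperbola.

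The closest earlier result is due to Hozoori. Building on the relation between projectively Anosov flows and pairs of transverse contact structures \cite{mitsumatsu,confoliations}, he proved that a projectively Anosov flow is a volume preserving Anosov flow exactly when it is supported by a $(-1)$-Cartan structure \cite[Theorem~1.6]{hoz}. Combined with the examples of Foulon and Hasselblatt \cite{foulon}, this yields taut contact hyperbolas, of class $C^1$, on infinitely many hyperbolic manifolds \cite[Corollary~1.7]{hoz}. The contact geometry of Anosov flows has since been developed much further \cite{massoni,hoz2}, and so has the local theory of contact hyperbolas \cite{kw}. However, a construction which starts from an Anosov flow can only reach special manifolds, and only tight contact structures on them. To our knowledge, the classification problem has remained open.

In this paper we show that, in contrast with taut contact circles, there is no restriction on the manifold, on the contact structure, or even on the contact form.

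\vskip0.4cm
\noindent\fbox{\parbox{0.97\textwidth}{\textbf{Assumptions:} Throughout, $M$ is a closed, connected, oriented 3-manifold, contact structures are cooriented, and all objects are $C^\infty$ unless we say otherwise. We write $S^1=\mathbb{R}/2\pi\mathbb{Z}$. A 1-form $\omega$ is {\em integrable} if $\omega\wedge d\omega=0$; it is allowed to have zeros. As in \cite[Section~5.1]{hoz}, the two kernels of a taut contact hyperbola are not required to be transverse.}}
\vskip0.4cm

\begin{theorem}\label{mainintro}
For every positive contact form $\alpha_+$ on $M$, there is a negative contact form $\alpha_-$ such that $(\alpha_-,\alpha_+)$ is a taut contact hyperbola. Equivalently, every contact form on $M$ is the sum of two integrable 1-forms.
\end{theorem}

Since every closed orientable 3-manifold has a contact form (see \cite{geiges}), we obtain the answer to Perrone's problem.

\begin{corollary}
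A closed 3-manifold admits a smooth taut contact hyperbola if and only if it is orientable.
\end{corollary}

\begin{remark}
Some authors add transversality of the kernels to the definition \cite{kw}. In the smooth category, that case is governed by known rigidity theorems. A smooth transverse taut contact hyperbola supports a projectively Anosov flow with smooth invariant foliations (see Lemma~\ref{rates}). By Asaoka \cite{asaoka} and Ghys \cite{ghys}, $M$ is then a torus bundle or a Seifert manifold. On all other manifolds, one has to give up either smoothness, as in \cite{hoz}, or transversality, as we do here.
\end{remark}

Next, we ask how close these hyperbolas can come to Anosov dynamics. A taut contact hyperbola determines a vector field $X$, tangent to both contact structures, by
$$\iota_X(\alpha_+\wedge d\alpha_+)=\tfrac12\,\alpha_-\wedge\alpha_+ .$$
Its divergence with respect to $\alpha_+\wedge d\alpha_+$ is $\dv X=-\alpha_-(R_{\alpha_+})$, where $R_{\alpha_+}$ is the Reeb vector field. The condition $\dv X=0$ is the Cartan condition of \cite[Theorem~1.6]{hoz}, and $|\dv X|<1$ is the inequality which characterizes Anosovity in \cite[Theorem~1.4]{hoz}. We prove that the non-strict inequality imposes no restriction at all.

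\begin{theorem}\label{divintro}
For every positive contact structure $\xi$ on $M$, there is a taut contact hyperbola $(\alpha_-,\alpha_+)$ with $\ker\alpha_+=\xi$ and
$$|\dv X|=|\alpha_-(R_{\alpha_+})|\leq 1 .$$
The bound is optimal: if $M$ has no Anosov flow, then $\max_M|\dv X|\geq1$ for every taut contact hyperbola on $M$.
\end{theorem}

The optimality statement is a consequence of \cite{hoz,massoni}; what is new is the existence.

The proofs start from an open book supporting the contact structure \cite{giroux}. A contact form of Thurston--Winkelnkemper type \cite{tw} reads $K\,dt+\Lambda$, where $\Lambda$ restricts to a Liouville form on each page. It is a sum of integrable forms if $\Lambda$ is integrable, but then the foliation defined by $\Lambda$ cannot change from page to page, except by an isotopy. We overcome this with a local model in a solid torus, which allows us to cut this foliation along a closed transversal and reglue it by a half turn. We then show that half turns along boundaries of discs generate every monodromy.

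Several of the ideas have classical predecessors. Etnyre \cite{etnyre} used open books to show that every contact structure is a deformation of a foliation. Our local model changes the slope of a foliation across torus leaves, as in Reeb's turbulization, and it is reminiscent of the surgeries along Legendrian knots in \cite{foulon,salmoi}. Reducing a general holonomy to rotations through the simplicity of a diffeomorphism group is an idea from Thurston's construction of foliations \cite{thurston}.

\vskip0.25cm
Section~\ref{2} collects the background. Section~\ref{3} contains the local models, and Section~\ref{4} shows that half turns generate every monodromy. We prove Theorem~\ref{mainintro} in Section~\ref{5} and Theorem~\ref{divintro} in Section~\ref{6}.

\section{Background}\label{2}

We first translate taut contact hyperbolas into the language of integrable forms and expansion rates. We then state the results from the literature which enter the proofs.

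\subsection{Taut contact hyperbolas and splittings}

\begin{definition}
A {\em splitting} of a contact form $\alpha$ is a pair $(\omega_1,\omega_2)$ of integrable 1-forms with $\alpha=\omega_1+\omega_2$.
\end{definition}

\begin{lemma}\label{equiv}
Let $\alpha_+$ be a positive contact form, $\alpha_-$ a 1-form, and write $\alpha_\pm=\omega_1\pm\omega_2$. Then $(\alpha_-,\alpha_+)$ is a taut contact hyperbola if and only if $(\omega_1,\omega_2)$ is a splitting of $\alpha_+$.
\end{lemma}

\begin{proof}
The forms $\omega_1$ and $\omega_2$ are integrable exactly when
$$(\alpha_+\wedge d\alpha_++\alpha_-\wedge d\alpha_-)\pm(\alpha_+\wedge d\alpha_-+\alpha_-\wedge d\alpha_+)=0$$
for both signs. This is \eqref{taut}, whose first equation makes $\alpha_-$ a negative contact form.
\end{proof}

We will recognize integrable forms in two ways: closed forms are integrable, and so are forms which are locally pulled back from a surface. Integrability is also preserved under multiplication by any function. In particular, a splitting of $\alpha$ induces a splitting of $e^h\Phi^*\alpha$ for any function $h$ and any diffeomorphism $\Phi$.

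We use Gray's theorem in the following form (see \cite[Section~2.2]{geiges}). Suppose that $\alpha$ and $\alpha'$ agree outside a compact set, and that all their convex combinations are contact forms. Then $\alpha=e^h\Phi^*\alpha'$, with $h=0$ and $\Phi=\mathrm{id}$ outside the same set. So a splitting of $\alpha'$ gives a splitting of $\alpha$ which is unchanged there.

\subsection{Divergence and the expansion rates}

Let $(\omega_1,\omega_2)$ be a splitting of $\alpha_+$, and put $\alpha_-=\omega_1-\omega_2$ and $\Omega=\alpha_+\wedge d\alpha_+$. Define a vector field $X$ and functions $r_u,r_s$ by
$$\iota_X\Omega=\omega_1\wedge\omega_2,\qquad \omega_2\wedge d\omega_1=r_u\Omega,\qquad \omega_1\wedge d\omega_2=-r_s\Omega .$$
This is the vector field of the introduction. Where it does not vanish, $r_u$ and $r_s$ are its expansion rates in the sense of \cite{hoz}.

\begin{lemma}\label{rates}
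With this notation, the following hold.

(a) $r_u-r_s=1$ and $\dv X=r_u+r_s=-\alpha_-(R_{\alpha_+})$. Hence $|\dv X|\leq1$ if and only if $0\leq r_u\leq1$.

(b) $\omega_i(X)=0$, $\mathcal{L}_X\omega_1=r_u\omega_1$ and $\mathcal{L}_X\omega_2=r_s\omega_2$. Moreover, $r_ur_s=0$ at the zeros of $X$.

(c) Multiplying the splitting by $e^h$ leaves $X$ unchanged and replaces $r_u$ by $r_u+Xh$.
\end{lemma}

\begin{proof}
For (a), expand $\Omega$, $d(\omega_1\wedge\omega_2)$ and $\alpha_-\wedge d\alpha_+=\alpha_-(R_{\alpha_+})\Omega$. For (c), note that $\Omega$ and $\omega_1\wedge\omega_2$ are both multiplied by $e^{2h}$, and that $\omega_2\wedge dh\wedge\omega_1=(Xh)\Omega$.

For (b), we have $\omega_i(X)\Omega=\omega_i\wedge\iota_X\Omega=0$. Contracting $\omega_1\wedge d\omega_1=0$ and $\omega_2\wedge d\omega_1=r_u\Omega$ with $X$ gives $\iota_Xd\omega_1=r_u\omega_1$ wherever $X\neq0$. At a zero of $X$, either $\omega_1=0$, or $\omega_2$ is a multiple of $\omega_1$ and then $r_u=0$. The same argument applies to $\omega_2$, and the two forms never vanish together.
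\end{proof}

The next statement is a case of \cite[Theorem~1.4]{hoz} and \cite[Section~2.2]{massoni}. It gives the optimality in Theorem~\ref{divintro}.

\begin{proposition}\label{anosov}
If a taut contact hyperbola on $M$ satisfies $|\dv X|<1$ everywhere, then $X$ is Anosov.
\end{proposition}

\begin{proof}
We have $r_s<0<r_u$. By Lemma~\ref{rates}(b), $X$ has no zeros and the flow induced on $TM/\langle X\rangle$ is hyperbolic. By Doering \cite{doering}, this implies Anosovity.
\end{proof}

\subsection{Open books and diffeomorphism groups}

Let $F$ be a compact oriented surface and $\Theta$ a diffeomorphism of $F$ which is the identity near $\partial F$. The open book $(F,\Theta)$ is the mapping torus of $\Theta$, with a solid torus attached to each boundary component. It {\em supports} a positive contact structure if the latter has a contact form $\alpha$ which is positive on the binding, and such that $d\alpha$ is a positive area form on the open pages.

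\begin{theorem}[Giroux \cite{giroux}, see also \cite{lectures}]\label{giroux}
Every positive contact structure on $M$ is supported by an open book. After positive stabilizations, the page can be taken to have connected boundary and genus $g\geq3$. Two contact structures supported by the same open book are isotopic.
\end{theorem}

Such a page $F$ is a regular neighborhood of a chain $\gamma_1\cup\dots\cup\gamma_{2g}$ of simple closed curves, in which consecutive curves cross once and the others are disjoint.

\begin{theorem}[Humphries, see {\cite[Sections~4.4 and 5.2]{fm}}]\label{humphries}
The mapping class group of $F$ relative to $\partial F$ is generated by the Dehn twists along $\gamma_1,\dots,\gamma_{2g}$ and along a boundary component of a regular neighborhood of $\gamma_1\cup\gamma_2\cup\gamma_3$.
\end{theorem}

\begin{theorem}[Epstein \cite{epstein}, Herman \cite{herman}]\label{simple}
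The group $\mathrm{Diff}_+(S^1)$ of smooth orientation preserving diffeomorphisms of the circle is simple.
\end{theorem}

\section{Splittings of solid tori}\label{3}

In this section we extend two kinds of splittings across a solid torus. The first model is a neighborhood of a Legendrian knot. We write $x+iy=e^{w+iz}$ away from the origin of $\mathbb{R}^2$.

\begin{lemma}\label{leg}
Let $\alpha=dx+y\,d\theta$ on $\mathbb{R}^2\times S^1$ and let $c,w_0\in\mathbb{R}$. Then $\alpha$ has a splitting which equals
$$\big(dx-cy\,dz,\ \ y(d\theta+c\,dz)\big)\qquad\text{on }\{w\geq w_0\}.$$
\end{lemma}

\begin{proof}
Fix smooth functions $m,a,k$ of a real variable $v$ such that
\begin{itemize}
\item $m=1$ for $v\leq-7$, $m=0$ on $[-6,-1]$, and $m=1+c$ for $v\geq0$;
\item $a=0$ outside $[-5,-2]$, and $a=\pi/2$ on $[-4,-3]$;
\item $k=0$ for $v\leq-4$, and $k=c$ for $v\geq-3$.
\end{itemize}
We regard them as functions of $w$ by setting $v=(w-w_0)/T$, where $T$ is large. Put $\zeta=z-a$ and
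$$\eta_1=\cos a\,dw+\sin a\,d\theta,\qquad \eta_2=-\sin a\,dw+\cos a\,(d\theta+k\,dz),$$
and define
\begin{equation}\label{model}
\omega_1=e^w\cos\zeta\ \eta_1-my\,dz,\qquad \omega_2=e^w\sin\zeta\ \eta_2 .
\end{equation}
Since $dx=e^w\cos z\,dw-y\,dz$, at the points where $a=0$ we have
$$\omega_1=dx+(1-m)y\,dz,\qquad \omega_2=y(d\theta+k\,dz).$$
So the pair equals $(dx,y\,d\theta)$ for $v\leq-7$, and it extends smoothly over the core. For $v\geq0$ it is the required pair.

Both forms are integrable. Outside $\{-5\leq v\leq-2\}$, the form $\omega_1$ is pulled back from $\mathbb{R}^2$. On $\{-6\leq v\leq-1\}$, it is a multiple of $\eta_1$, which is pulled back from the $(w,\theta)$-cylinder. Where $k$ is locally constant, $\eta_2$ is locally pulled back by the map $(w,\theta+kz)$. On the remaining region $\{-4\leq v\leq-3\}$, we have $\eta_2=-dw$.

Now $\alpha=e^w(\cos z\,dw+\sin z\,d\theta-\sin z\,dz)$, and the addition formulas give
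$$\omega_1+\omega_2=\alpha+e^wG\,dz,\qquad G=(1-m)\sin z+k\cos a\sin\zeta .$$
The function $G$ vanishes outside the compact set $\{-7\leq v\leq0\}$. For $\alpha_\tau=\alpha+\tau e^wG\,dz$ with $\tau\in[0,1]$, we compute
$$\alpha_\tau\wedge d\alpha_\tau=\big(1+\tau\sin z\ \partial_wG\big)\,dx\wedge dy\wedge d\theta .$$
As $\partial_wG=O(1/T)$, all the $\alpha_\tau$ are contact forms when $T$ is large. Gray's theorem turns the splitting \eqref{model} of $\alpha_1$ into the desired splitting of $\alpha$.
\end{proof}

For use in Section~\ref{6}, we also take $T$ so large that $|k\,\partial_wa|<1$.

The second model is a neighborhood of a transverse knot. Let $D=\{\rho\leq1\}$ be a disc with Cartesian coordinate $\sqrt{2\rho}\,e^{i\psi}$, so that $\rho\,d\psi$ is a smooth 1-form on $D$.

\begin{lemma}\label{trans}
The contact form $\alpha=d\phi+\rho\,d\psi$ on $D\times S^1$ has a splitting which equals
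$$\big(d\phi+\tfrac12d\psi,\ \ (\rho-\tfrac12)\,d\psi\big)\qquad\text{on }\{\rho\geq3/4\}.$$
\end{lemma}

\begin{proof}
Let $u=2\phi+\psi\in S^1$. Then $(\rho,u,\phi)$ are coordinates on $\{\rho>0\}$, and $\alpha=\rho\,du+(1-2\rho)d\phi$. If $\kappa$ is a closed 1-form on an open subset of the $(\rho,u)$-annulus, then
\begin{equation}\label{kappa}
\omega_1=\rho\,du-(1-2\rho)\kappa,\qquad \omega_2=(1-2\rho)(d\phi+\kappa)
\end{equation}
is a splitting of $\alpha$ over that subset. For $\kappa=0$, it extends smoothly over the core, because $\rho\,du=2\rho\,d\phi+\rho\,d\psi$. For $\kappa=-\frac12du$, it is the required pair.

Near the point $P=(\rho,u)=(\frac12,0)$, use the coordinates $x=u$, $y=\rho^{-1}-2$ and $\theta=\phi$. In these coordinates,
$$\alpha=\rho\,(dx+y\,d\theta),\qquad \omega_1=\rho\,(dx-y\kappa),\qquad \omega_2=\rho\,y(d\theta+\kappa).$$
Choose a closed 1-form $\kappa$ on the complement of $P$ which equals $0$ for $\rho\leq1/4$, equals $-\frac12du$ for $\rho\geq3/4$, and equals $c\,dz$ near $P$. Such a form exists when the three periods satisfy the relation given by Stokes' theorem, and this determines $c$. Near $\{P\}\times S^1$, replace \eqref{kappa} by $\rho$ times the splitting of Lemma~\ref{leg}, with $w_0$ sufficiently negative.
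\end{proof}

\section{Liouville forms and half turns}\label{4}

This section is two dimensional. Let $F$ be a page as in Theorem~\ref{giroux}, with collar coordinates $(p,q)\in(-1,0]\times S^1$ along $\partial F=\{p=0\}$.

A {\em Liouville form} is a 1-form $\lambda$ on $F$ with $d\lambda>0$ and $\lambda=e^pdq$ near $\partial F$. Its Liouville vector field $V$ is defined by $\iota_Vd\lambda=\lambda$, and its {\em leaves} are the non-constant orbits of $V$. Two forms are {\em proportional} if they differ by a positive function. Proportional Liouville forms have the same oriented leaves.

A compact subsurface $W\subset\inte F$ is {\em repelling} if $V$ points transversely out of $W$ along $\partial W$. An orbit which leaves $W$ never returns. A {\em collar} of a component $\gamma$ of $\partial W$ is a thin annulus $A=[0,1]_\sigma\times S^1_\phi$ on the outer side of $\gamma=\{\sigma=0\}$, on which $\lambda$ is proportional to $d\phi$. Every positive parametrization $\phi$ of $\gamma$ extends to a collar by the flow of $V$, and $d\sigma\wedge d\phi>0$.

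\begin{definition}
We write $\lambda\leadsto\lambda'$ if one can pass from $\lambda$ to $\lambda'$ by finitely many of the following moves between Liouville forms.

(M1) Pull back by a diffeomorphism which is isotopic to the identity, through an isotopy compactly supported in $\inte F$.

(M2) Pass to a proportional Liouville form.

(M3) ({\em Half turn}) Suppose $\Delta$ is a repelling disc, and $\lambda=\ell(\sigma)d\phi$ on a collar $A$ of $\partial\Delta$. Replace $\lambda$ on $A$ by $\ell(\sigma)(d\phi+d\delta)$, where $\delta(\sigma)$ is nondecreasing, equal to $0$ near $\sigma=0$ and to $\pi$ near $\sigma=1$.
\end{definition}

The relation $\leadsto$ is transitive, and is preserved under pullback by diffeomorphisms which are the identity near $\partial F$.

\begin{lemma}\label{basic}
(a) Let $W$ be repelling for $\lambda$, and let $A$ be a collar of a component of $\partial W$. Let $\lambda'$ be a 1-form which equals $\lambda$ outside a compact subset of $\inte A$, with $\lambda'(\partial_\phi)>0$ on $A$. Then $e^h\lambda'$ is a Liouville form for some function $h$ which on $A$ depends only on $\sigma$.

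(b) Let $B=[0,1]\times J\subset\inte F$ be a rectangle or an annulus. Let $\lambda,\lambda'$ be Liouville forms without zeros in $B$, proportional outside a compact subset of $\inte B$. Suppose that the leaves of both cross $B$ from $\{0\}\times J$ to $\{1\}\times J$ with the same holonomy, where for an annulus the holonomy is lifted to the universal cover. Then $\lambda\leadsto\lambda'$.
\end{lemma}

\begin{proof}
(a) Choose disjoint collars of all components of $\partial W$, one of them being $A$. Let $h_0$ equal $-1$ on $W$, equal $0$ outside $W$ and the collars, and be a nondecreasing function of $\sigma$ on each collar. We also require $\partial_\sigma h_0>0$ on the support of $\lambda'-\lambda$. Then $dh_0\wedge\lambda'$ is nonnegative everywhere and positive on that support. Hence, for large $C$,
$$d(e^{Ch_0}\lambda')=e^{Ch_0}(d\lambda'+C\,dh_0\wedge\lambda')>0 .$$

(b) Following the leaves from $\{0\}\times J$, with suitable parametrizations, gives a diffeomorphism of $B$ which takes one oriented foliation to the other. It can be chosen to be the identity near $\partial B$, because the holonomies agree. It is isotopic to the identity relative to a neighborhood of $\partial B$. Indeed, the mapping class group of a rectangle is trivial, and that of an annulus is detected by the lifted holonomy. Now apply (M1) and (M2).
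\end{proof}

Let $\mathcal{D}$ be the group of increasing diffeomorphisms of $\mathbb{R}$ which commute with the translation by $2\pi$. Let $A$ be a collar of a boundary component $\gamma$ of a repelling subsurface, and let $f\in\mathcal{D}$. An {\em $f$-twist of $\lambda$ along $\gamma$} is a Liouville form which is proportional to $\lambda$ outside a compact subset of $\inte A$, and whose leaves cross $A$ with lifted holonomy $f$.

Such twists exist. Take a convex interpolation $f_\sigma$ from the identity to $f$, constant near $\sigma=0$ and $\sigma=1$, and apply Lemma~\ref{basic}(a) to a form defining the foliation by the graphs $\sigma\mapsto f_\sigma(\phi)$. We call $f$ {\em realizable along $\gamma$} if $\lambda\leadsto\lambda'$ for an $f$-twist $\lambda'$. By Lemma~\ref{basic}(b), this depends neither on the choice of $\lambda'$ nor on the thickness of the collar.

\begin{lemma}\label{disc}
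Every $f\in\mathcal{D}$ is realizable along the boundary of a repelling disc.
\end{lemma}

\begin{proof}
Let $\mathcal{S}\subset\mathcal{D}$ consist of the elements which are realizable for every Liouville form, every repelling disc $\Delta$, and every positive parametrization of $\partial\Delta$.

Changing the parametrization shows that $\mathcal{S}$ is invariant under conjugation. It is closed under composition: twist first in the outer half of the collar, and then in the inner half. It contains the translations by $\pm2\pi$. Indeed, the corresponding twists are pullbacks by Dehn twists along $\partial\Delta$, and these are moves (M1) because $\Delta$ is a disc.

Finally, $\mathcal{S}$ contains $\phi\mapsto\phi-\pi$. To see this, apply Lemma~\ref{basic}(a) to a form which is proportional to $\lambda$ and equals $d\phi$ on the middle third of the collar. After a move (M2), we then have $\lambda=\ell(\sigma)d\phi$ on the middle third, and we can apply (M3) there.

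Thus $\mathcal{S}$ is the full preimage of a subset of $\mathrm{Diff}_+(S^1)$ which contains all products of conjugates of the half turn. Since the half turn is its own inverse, these products form a nontrivial normal subgroup. By Theorem~\ref{simple}, $\mathcal{S}=\mathcal{D}$.
\end{proof}

\begin{lemma}\label{frag}
Let $W$ be repelling and let $\gamma$ be a component of $\partial W$. Suppose that the backward orbit of each point of $\gamma$ enters a repelling disc contained in $\inte W$. Then every $f\in\mathcal{D}$ is realizable along $\gamma$.
\end{lemma}

\begin{proof}
Cover $\gamma$ by the interiors of finitely many closed arcs $J$, such that the backward flow takes each $J$ to an arc in the boundary of a repelling disc $\Delta_J\subset\inte W$. The group $\mathcal{D}$ is generated by its elements which are supported in the preimage of $\inte J$, for one of these arcs. Indeed, $\mathcal{D}$ is generated by any neighborhood of the identity, and elements close to the identity can be fragmented with a partition of unity.

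Twisting along $\gamma$ does not change the leaves in $W$. Composing twists as in Lemma~\ref{disc}, we may therefore assume that $f$ is supported over a single $\inte J$.

Consider the orbit segments which run from $\partial\Delta_J$, through $J$, to the outer boundary of the collar of $\gamma$. They form a rectangle $B$, which is embedded since $\Delta_J$ and $W$ are repelling. Transport $f$ along these segments to a diffeomorphism $f'$ of $\partial\Delta_J$. We can choose an $f'$-twist $\lambda'$ along $\partial\Delta_J$ and an $f$-twist $\lambda''$ along $\gamma$, both proportional to $\lambda$ outside a compact subset of $\inte B$. They have the same holonomy across $B$. So $\lambda\leadsto\lambda'\leadsto\lambda''$, by Lemmas~\ref{disc} and \ref{basic}(b).
\end{proof}

\begin{proposition}\label{moves}
There is a Liouville form $\lambda$ on $F$ such that $\lambda\leadsto\Theta^*\lambda$ for every diffeomorphism $\Theta$ which is the identity near $\partial F$.
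\end{proposition}

\begin{proof}
Subdivide the graph $\gamma_1\cup\dots\cup\gamma_{2g}$ so that each edge has two distinct endpoints. Since $F$ is a regular neighborhood of this graph, it has a handle decomposition with a 0-handle for each vertex and a 1-handle for each edge.

Choose a corresponding Morse function $E$ and a gradient-like vector field $V_0$, pointing outward along $\partial F$. Thus $V_0$ has a source at each vertex, and a saddle on each edge whose stable manifold is the open edge. We take $V_0$ to have positive divergence at its zeros, with respect to an area form $\mu$. For large $C$, the form $\lambda=e^{CE}\iota_{V_0}\mu$ satisfies
$$d\lambda=e^{CE}(\dv_\mu V_0+C\,V_0E)\,\mu>0,$$
and its Liouville vector field is a positive multiple of $V_0$. After multiplying $\lambda$ by a constant and applying a diffeomorphism of $F$, we have $\lambda=e^pdq$ near $\partial F$.

Let $\Gamma$ be a connected union of closed edges. As there are no saddle connections, we can reorder the critical values so that those on $\Gamma$ are the lowest \cite[Section~4]{milnor}. A sublevel set then gives a repelling regular neighborhood $W_\Gamma$ of $\Gamma$, and the backward flow shrinks $W_\Gamma$ into any given neighborhood of $\Gamma$.

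In particular, each closed edge of $\Gamma$ lies in the interior of a repelling disc contained in $\inte W_\Gamma$. Every backward orbit from $\partial W_\Gamma$ converges to a zero on one of these edges. So Lemma~\ref{frag} applies to each component $\gamma$ of $\partial W_\Gamma$. Taking $f$ to be the translations by $\pm2\pi$, we get $\lambda\leadsto(T_\gamma^{\pm1})^*\lambda$, where $T_\gamma$ is the Dehn twist along $\gamma$.

The set of all $\Theta$ with $\lambda\leadsto\Theta^*\lambda$ is closed under isotopy and composition. Taking $\Gamma=\gamma_i$ and $\Gamma=\gamma_1\cup\gamma_2\cup\gamma_3$, we see that it contains the generators of Theorem~\ref{humphries} and their inverses.
\end{proof}

\section{Taut contact hyperbolas from open books}\label{5}

We now realize each move by a split contact form on a {\em block} $F\times[0,1]_t$, oriented by $dt$ followed by the orientation of $F$.

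\begin{lemma}\label{block}
Suppose $\lambda'$ is obtained from $\lambda$ by one move. Then there is a 1-form $\Lambda$ on $F\times[0,1]$ with the following properties.

(a) Its restriction $\lambda_t$ to each $F\times\{t\}$ is a Liouville form. It equals $\lambda$ near $t=0$, $\lambda'$ near $t=1$, and $e^pdq$ near $\partial F\times[0,1]$.

(b) For all large $K$, the form $K\,dt+\Lambda$ is a positive contact form, with a splitting which equals $(\Lambda,K\,dt)$ near the boundary of the block.
\end{lemma}

\begin{proof}
For any $\Lambda$ as in (a), we have $(K\,dt+\Lambda)\wedge d\Lambda=K\,dt\wedge d\lambda_t+\Lambda\wedge d\Lambda$, which is positive for large $K$. Fix a nondecreasing function $\chi(t)$, equal to $0$ for $t\leq1/2$ and to $1$ near $t=1$.

For (M1), given by an isotopy $\Psi_t$, let $\Lambda$ be the pullback of $\lambda$ under $(x,t)\mapsto\Psi_{\chi(t)}(x)$. For (M2), let $\Lambda=(1-\chi)\lambda+\chi\lambda'$, which is a multiple of $\lambda$. In both cases $\Lambda$ is integrable, so $(\Lambda,K\,dt)$ is a splitting on the whole block.

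For (M3), write $A\times[0,1]=Q\times S^1_\phi$, where $Q=[0,1]_\sigma\times[0,1]_t$ is oriented by $dt\wedge d\sigma$. Put $\nu=\chi(t)\,d\delta$, and let
$$\Lambda=\ell(\sigma)(d\phi+\nu)\ \text{ on }Q\times S^1,\qquad \Lambda=\lambda\ \text{ elsewhere}.$$
Then (a) holds. The form $d\nu$ has integral $\pi$, and is supported in the interior of $Q_0=[\epsilon,1-\epsilon]^2$ for some $0<\epsilon<1/4$. So $(\Lambda,K\,dt)$ is a splitting outside $Q_0\times S^1$. On $Q\times S^1$ we have
$$K\,dt+\Lambda=\ell\,(d\phi+\beta),\qquad \beta=\nu+\frac{K}{\ell}\,dt .$$

For $t\leq1/2$, we have $d\beta=d(\sqrt{K}\,t)\wedge d(-\sqrt{K}/\ell)$. In these coordinates, $Q_0\cap\{t\leq1/2\}$ is a rectangle whose sides grow like $\sqrt{K}$. For large $K$, its interior therefore contains a disc $D=\{\rho\leq1\}$ with positively oriented coordinates $(\rho,\psi)$ as in Section~\ref{3}, in which $d\beta=d\rho\wedge d\psi$. On $D$ we can write $\beta=\rho\,d\psi+dh$.

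The form $\nu$ on $Q\setminus\inte Q_0$ and the form $dh+\frac12d\psi$ on $D\setminus\{\rho=0\}$ are closed, and both have period $\pi$. Hence they extend to a single closed form $\nu'$ on $Q\setminus\{\rho=0\}$. The pair
\begin{equation}\label{tube}
\big(\ell\,(d\phi+\nu'),\ \ \ell\,(\beta-\nu')\big)
\end{equation}
is a splitting over $Q\setminus\{\rho=0\}$, and it equals $(\Lambda,K\,dt)$ outside $Q_0\times S^1$. Over $D$, in the coordinate $\phi'=\phi+h$, it reads
$$\ell\cdot\big(d\phi'+\tfrac12d\psi,\ \ (\rho-\tfrac12)\,d\psi\big).$$
On $D\times S^1$, we replace it by $\ell$ times the splitting of Lemma~\ref{trans}.
\end{proof}

\begin{theorem}\label{main}
Every positive contact form $\alpha_+$ on $M$ has a splitting, and hence belongs to a taut contact hyperbola $(\alpha_-,\alpha_+)$.
\end{theorem}

\begin{proof}
Let $(F,\Theta)$ be an open book supporting $\ker\alpha_+$, as in Theorem~\ref{giroux}. By Proposition~\ref{moves}, some sequence of $n\geq1$ moves leads from a Liouville form $\lambda$ to $\Theta^*\lambda$. Stack the corresponding blocks of Lemma~\ref{block}, with one large value of $K$, and identify $(x,n)$ with $(\Theta(x),0)$. This gives a contact form $\alpha$ with a splitting on the mapping torus. Near the boundary, the splitting is $(e^pdq,K\,dt)$.

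The binding has a neighborhood $\{r\leq1\}\times S^1_q$, where $(r,\tau)$ are polar coordinates on the disc. It is attached by $p=1-r$ and $\tau=2\pi t/n$. We extend the splitting over it by
\begin{equation}\label{binding}
\big(h_1(r)\,dq,\ \ h_2(r)\,d\tau\big).
\end{equation}
Here $(h_1,h_2)=(2-r^2,r^2)$ near $r=0$ and $(h_1,h_2)=(e^{1-r},Kn/2\pi)$ near $r=1$, while $h_1,h_2>0$ and $h_1'<0\leq h_2'$ on $(0,1]$. Both forms are smooth and integrable. Their sum $\alpha$ is a positive contact form, since
$$\alpha\wedge d\alpha=(h_1h_2'-h_2h_1')\,dq\wedge dr\wedge d\tau .$$

The form $\alpha$ is positive on the binding and $d\alpha$ is positive on the pages, so $(F,\Theta)$ supports $\ker\alpha$. By Theorem~\ref{giroux}, $\alpha_+=e^h\Phi^*\alpha$ for some function $h$ and some diffeomorphism $\Phi$. Therefore $\alpha_+$ has a splitting, and Lemma~\ref{equiv} provides $\alpha_-$.
\end{proof}

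Negative contact forms are covered by reversing the orientation of $M$. This completes the proof of Theorem~\ref{mainintro}.

\begin{remark}
If at least one half turn is used, then $\ker\alpha_-$ is overtwisted. Indeed, $\omega_1-\omega_2$ is proportional to $d\phi'+(1-\rho)d\psi$ near $\rho=1$, so $\{\phi'=0\}\subset D\times S^1$ is an overtwisted disc. One cannot ask for a tight $\ker\alpha_-$ in general, even when $\ker\alpha_+$ is tight, since the Poincar\'e sphere has tight contact structures of only one sign \cite{eh}. We do not determine which pairs of isotopy classes $(\ker\alpha_-,\ker\alpha_+)$ occur.
\end{remark}

\section{The optimal bound on the divergence}\label{6}

We call a splitting {\em nonnegative} on a set if $0\leq r_u\leq1$ there, that is, if $\omega_1\wedge d\omega_2\geq0$ and $\omega_2\wedge d\omega_1\geq0$. We call it {\em conformally nonnegative} if it becomes nonnegative after multiplication by a positive function. Note that a splitting is nonnegative wherever one of its two forms is closed.

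By Lemma~\ref{rates}, it remains to show that the splitting built in Section~\ref{5} is conformally nonnegative on $M$. We will check this on pieces of $M$ and patch the pieces by averaging along the flow.

\begin{lemma}\label{patch}
Consider a splitting on $M$, and a function $L$ with $XL\geq0$. If the splitting is conformally nonnegative on a neighborhood of $\{XL=0\}$, then it is conformally nonnegative on $M$.
\end{lemma}

\begin{proof}
After rescaling the splitting, we may assume that $0\leq r_u\leq1$ near $\{XL=0\}$. Multiplying $L$ by a large constant, we obtain
$$r_u+XL\geq0\qquad\text{and}\qquad r_u-XL\leq1\qquad\text{on }M .$$
Let $\varphi^t$ be the flow of $X$, and write $\bar{f}=\frac1T\int_0^Tf\circ\varphi^t\,dt$. Averaging preserves the two inequalities and commutes with $X$. As $T\to\infty$, the function $\bar{L}$ stays bounded, while $X\bar{L}$ and $X\bar{r}_u$ are uniformly $O(1/T)$. Moreover, integration by parts gives
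$$\bar{r}_u=r_u+Xh_0,\qquad\text{where }\ h_0=\frac1T\int_0^T(T-t)\,r_u\circ\varphi^t\,dt .$$

Fix a smooth function $\chi$ equal to $1$ on $(-\infty,\frac13]$ and to $-1$ on $[\frac23,\infty)$. For $h=h_0+\chi(\bar{r}_u)\bar{L}$, we have
$$r_u+Xh=\bar{r}_u+\chi(\bar{r}_u)\,X\bar{L}+\chi'(\bar{r}_u)\,\bar{L}\,X\bar{r}_u=\bar{r}_u+O(1/T).$$
Where $\bar{r}_u\leq\frac13$, this equals $\bar{r}_u+X\bar{L}\geq0$. Where $\bar{r}_u\geq\frac23$, it equals $\bar{r}_u-X\bar{L}\leq1$. For large $T$, the remaining inequalities follow from the $O(1/T)$ estimate. Hence $0\leq r_u+Xh\leq1$ on $M$.
\end{proof}

\begin{lemma}\label{core}
The splitting constructed in Lemma~\ref{trans} is conformally nonnegative on $D\times S^1$.
\end{lemma}

\begin{proof}
The property is invariant under diffeomorphisms and rescalings. So we may skip the use of Gray's theorem in Lemma~\ref{leg}, and insert $\rho$ times the explicit pair \eqref{model} near $\{P\}\times S^1$.

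Let $N=\{-6\leq v\leq-1\}$, in the notation of Lemma~\ref{leg}. We can write $\omega_2=\varrho\,\eta$ with $\eta$ nowhere zero, as follows. On $N$, take $\varrho=\rho\,e^w\sin\zeta$ and $\eta=\eta_2$. Outside $N$, take $\varrho=1-2\rho$; there $\eta$ is closed. The two descriptions agree near $\partial N$, because $\rho y=1-2\rho$. Let $\Sigma=\{\varrho=0\}$, a compact subset of the interior of $D\times S^1$.

\begin{claim}
Near $\Sigma$, the form $\omega_1$ has a positive multiple $\vartheta_1$ with $\mathcal{L}_X\vartheta_1=0$.
\end{claim}

\begin{proof}
We have $X=\varrho Y$, where $\iota_Y\Omega=\omega_1\wedge\eta$. Along $\Sigma$, we have $\Omega=\omega_1\wedge d\varrho\wedge\eta$, and hence $Y\varrho=-1$. So $\Sigma$ is a smooth surface transverse to $Y$. Since $r_u=0$ on $\Sigma$, the function $r_u/\varrho$ is smooth. Solve $Yh=-r_u/\varrho$ near $\Sigma$, and put $\vartheta_1=e^h\omega_1$.
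\end{proof}

\begin{claim}
On each of the two sets $\{\pm\varrho\geq0\}$, the form $\eta$ has a positive multiple $\vartheta_2$ with $\mathcal{L}_X\vartheta_2=0$.
\end{claim}

\begin{proof}
Outside $N$ we take $\vartheta_2=\eta$, which is closed and vanishes on $X$. On $N$ we have $m=0$, so $X$ is a function times the vector field
$$Z=\partial_z+k\cos a\,(\sin a\ \partial_w-\cos a\ \partial_\theta),$$
which spans $\ker\eta_1\cap\ker\eta_2$. Since $\eta_2$ is integrable, $\iota_Zd\eta_2=b\,\eta_2$ for some function $b$. Near $\partial N$ we have $Zw=0$ and $b=0$. In particular, the flow of $Z$ preserves $N$.

Furthermore, $Z\zeta=1-k\,\partial_wa\,\sin a\cos a\geq\frac12$. So each maximal orbit segment in $N\cap\{\pm\sin\zeta\geq0\}$ crosses the surface $\{\zeta=\pm\pi/2\}$ exactly once. Solve $Zh=-b$, with $h=0$ on this surface. Then $h=0$ near $\partial N$, and $\vartheta_2=e^h\eta_2$ is the required extension.
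\end{proof}

Write $\omega_1=u_1\vartheta_1$ near $\Sigma$, and $\omega_2=u_2\vartheta_2$ on each side of $\Sigma$. By Lemma~\ref{rates}(b), $Xu_1=r_uu_1$ and $Xu_2=r_su_2$. Multiply $\vartheta_2$ by a small constant of the appropriate sign on each side. We may then assume that $u_2\geq0$, and that $u_2>2u_1$ on the domain of $\vartheta_1$ outside a compact neighborhood of $\Sigma$.

Let $S(u_1,u_2)$ be a smoothed maximum. That is, $S$ is positive, homogeneous of degree one and nondecreasing in each variable, with $S=u_1$ if $u_1\geq2u_2$ and $S=u_2$ if $u_2\geq2u_1$. The function $S(u_1,u_2)$ equals $u_1$ near $\Sigma$, and we extend it by $u_2$ away from $\Sigma$. This gives a smooth positive function on $D\times S^1$.

The weights $\mu_i=u_i\,\partial_iS/S$ are nonnegative and add up to $1$. After dividing the splitting by $S$, the rate $r_u$ becomes
$$r_u-X\log S=r_u-\mu_1r_u-\mu_2r_s=\mu_2(r_u-r_s)=\mu_2\in[0,1]. \qedhere$$
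\end{proof}

\begin{theorem}\label{div}
For every positive contact structure $\xi$ on $M$, there is a taut contact hyperbola with $\ker\alpha_+=\xi$ and $|\dv X|\leq1$.
\end{theorem}

\begin{proof}
It suffices to show that the splitting of the form $\alpha$ in the proof of Theorem~\ref{main} is conformally nonnegative. In each block of type (M3), put $Q_1=[\epsilon/2,1-\epsilon/2]^2$ and consider the two tori
$$\mathcal{T}_1=\partial Q_1\times S^1\qquad\text{and}\qquad \mathcal{T}_2=\{\rho=7/8\}.$$

The splitting is conformally nonnegative on each component of the complement of all these tori. Outside the solid tori $Q_1\times S^1$, either $\omega_2=K\,dt$ is closed, or the splitting is \eqref{binding}, which is nonnegative since $h_1'\leq0\leq h_2'$. Between $\mathcal{T}_1$ and $\mathcal{T}_2$, the splitting is \eqref{tube}, so $\omega_1/\ell$ is closed. Inside $\mathcal{T}_2$, Lemma~\ref{core} applies.

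By Lemma~\ref{patch}, it now suffices to find a function $L$ with $XL\geq0$ on $M$ and $XL>0$ on all the tori. Since we can add such functions, we treat one torus at a time.

Near $\mathcal{T}_2$, we have $X=-(\rho-\frac12)\partial_\rho$ in the coordinates $(\rho,\psi,\phi')$. We take $L$ to be a nonincreasing function of $\rho$, with negative derivative at $7/8$, which is locally constant outside a thin neighborhood of $\mathcal{T}_2$.

For $\mathcal{T}_1$, choose a function $b\geq0$ on $Q$ which is positive on $\partial Q_1$, vanishes near $\partial Q$ and near $Q_0$, and does not depend on $t$ for $t\in[\epsilon,1-\epsilon]$. Put
$$L(\sigma,t)=-\int_\sigma^1b(\sigma',t)\,d\sigma'\qquad\text{on }Q\times S^1 .$$
Extend it by $L(0,t)$ on $\Delta\times[0,1]$, where $\Delta$ is the repelling disc of the move, and by $0$ on the rest of $M$. This function is smooth, and it is constant on $Q_0\times S^1$. On the rest of the block the splitting is $(\Lambda,K\,dt)$, so $X$ is the Liouville vector field of $\lambda_t$ on each page. There $Xt=0$, and $X\sigma>0$ in the collar. Thus $XL=b\,X\sigma\geq0$ on $Q\times S^1$ and $XL=0$ elsewhere, with $XL>0$ on $\mathcal{T}_1$.
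\end{proof}

Together with Proposition~\ref{anosov}, this proves Theorem~\ref{divintro}.

\begin{thebibliography}{99}\small

\bibitem{asaoka} M. Asaoka, {\em Regular projectively Anosov flows on three-dimensional manifolds}, Ann. Inst. Fourier 60 (2010), 1649--1684.

\bibitem{doering} C. I. Doering, {\em Persistently transitive vector fields on three-dimensional manifolds}, in Dynamical systems and bifurcation theory, Pitman Res. Notes Math. 160 (1987), 59--89.

\bibitem{confoliations} Y. Eliashberg and W. Thurston, {\em Confoliations}, University Lecture Series 13, Amer. Math. Soc., 1998.

\bibitem{epstein} D. B. A. Epstein, {\em The simplicity of certain groups of homeomorphisms}, Compositio Math. 22 (1970), 165--173.

\bibitem{lectures} J. Etnyre, {\em Lectures on open book decompositions and contact structures}, Clay Math. Proc. 5 (2006), 103--141.

\bibitem{etnyre} J. Etnyre, {\em Contact structures on 3-manifolds are deformations of foliations}, Math. Res. Lett. 14 (2007), 775--779.

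\bibitem{eh} J. Etnyre and K. Honda, {\em On the nonexistence of tight contact structures}, Ann. of Math. 153 (2001), 749--766.

\bibitem{fm} B. Farb and D. Margalit, {\em A primer on mapping class groups}, Princeton Univ. Press, 2012.

\bibitem{foulon} P. Foulon and B. Hasselblatt, {\em Contact Anosov flows on hyperbolic 3-manifolds}, Geom. Topol. 17 (2013), 1225--1252.

\bibitem{geiges} H. Geiges, {\em An introduction to contact topology}, Cambridge Univ. Press, 2008.

\bibitem{gg1} H. Geiges and J. Gonzalo, {\em Contact geometry and complex surfaces}, Invent. Math. 121 (1995), 147--209.

\bibitem{gg2} H. Geiges and J. Gonzalo, {\em Contact circles on 3-manifolds}, J. Differential Geom. 46 (1997), 236--286.

\bibitem{ghys} \'E. Ghys, {\em Rigidit\'e diff\'erentiable des groupes fuchsiens}, Publ. Math. IH\'ES 78 (1993), 163--185.

\bibitem{giroux} E. Giroux, {\em G\'eom\'etrie de contact: de la dimension trois vers les dimensions sup\'erieures}, Proc. ICM (Beijing, 2002), Vol. II, 405--414.

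\bibitem{herman} M. Herman, {\em Simplicit\'e du groupe des diff\'eomorphismes de classe $C^\infty$, isotopes \`a l'identit\'e, du tore de dimension $n$}, C. R. Acad. Sci. Paris 273 (1971), 232--234.

\bibitem{hoz} S. Hozoori, {\em On Anosovity, divergence and bi-contact surgery}, arXiv:2109.00566.

\bibitem{hoz2} S. Hozoori, {\em Strongly adapted contact geometry of Anosov 3-flows}, arXiv:2410.21208.

\bibitem{kw} T. J. Klotz and G. R. Wilkens, {\em On some local geometry of bi-contact structures}, arXiv:2312.01360.

\bibitem{massoni} T. Massoni, {\em Anosov flows and Liouville pairs in dimension three}, arXiv:2211.11036.

\bibitem{milnor} J. Milnor, {\em Lectures on the $h$-cobordism theorem}, Princeton Univ. Press, 1965.

\bibitem{mitsumatsu} Y. Mitsumatsu, {\em Anosov flows and non-Stein symplectic manifolds}, Ann. Inst. Fourier 45 (1995), 1407--1421.

\bibitem{perrone} D. Perrone, {\em Taut contact hyperbolas on three-manifolds}, Ann. Global Anal. Geom. 60 (2021), 735--765.

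\bibitem{salmoi} F. Salmoiraghi, {\em Surgery on Anosov flows using bi-contact geometry}, arXiv:2104.07109.

\bibitem{thurston} W. Thurston, {\em A local construction of foliations for three-manifolds}, Proc. Sympos. Pure Math. 27, Part 1 (1975), 315--319.

\bibitem{tw} W. Thurston and H. Winkelnkemper, {\em On the existence of contact forms}, Proc. Amer. Math. Soc. 52 (1975), 345--347.

\end{thebibliography}

\end{document}
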